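\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rth}{\rho_{\mathrm{th}}}
\newcommand{\rmc}{\rho_{\mathrm{mc}}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Thermalization after local perturbations without assumptions on energy gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General proofs that an isolated many-body system thermalizes rest on hypotheses that are hard to verify for a given Hamiltonian. For locally perturbed Gibbs states, they combine the weak eigenstate thermalization hypothesis (weak ETH) with a non-resonance condition on the energy gaps, and they cover local observables. Here we show that the basis-independent weak ETH is by itself necessary and sufficient for thermalization after local quenches. This holds for translationally invariant spin systems in any dimension, at any non-zero temperature at which correlations decay. No condition on the gaps is needed, and every bounded observable thermalizes, however non-local it is. We then prove this form of the weak ETH whenever each energy level contains few different momenta, and we obtain finite-size bounds with optimal exponents. As a consequence, the non-integrable mixed-field Ising ring with generic fields and prime length thermalizes after every local quench at every non-zero temperature, without any unproven assumption.
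\end{abstract}

\maketitle

\section{Introduction}

A piece of matter that is disturbed at one spot and then left alone forgets the disturbance. Statistical mechanics relies on this experience when it describes a macroscopic system at late times by an equilibrium ensemble, whatever the details of the preparation. Deducing the same behavior from the Schr\"odinger equation has been a goal since von Neumann \cite{neu29}. Two things must be shown. Expectation values have to stay near constants for most times, and these constants have to be the thermal values. The first property is traditionally obtained from a non-resonance condition, which says that few of the energy gaps coincide \cite{equil}. The second is attributed to the eigenstate thermalization hypothesis (ETH) \cite{eth,reviews}.

Dabelow, Vorndamme, and Reimann \cite{dab22} showed that the weak ETH (wETH), which concerns only most eigenstates, is enough if the initial state differs locally from equilibrium. Their result for quenched Gibbs states applies to local observables in one dimension and presupposes non-resonance. That condition also enters the earlier theorem of Farrelly, Brand\~ao, and Cramer \cite{far17} and the recent theorems for typical weakly entangled states \cite{pil}. A second difficulty was pointed out in Ref.~\cite{dab26}. The known proofs of the wETH \cite{weth} use a special eigenbasis, and they do not ensure thermalization if the levels are degenerate, as nearly all levels of a reflection-symmetric ring are. For the standard non-integrable rings, both ingredients have therefore remained assumptions.

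The purpose of this paper is to remove the first ingredient and to prove the second. In Sec.~\ref{sec:main} we show that the wETH, in its basis-independent form, already excludes persistent oscillations. It turns out to be equivalent to the thermalization of all bounded observables after local perturbations, in any dimension. In Sec.~\ref{sec:mom} we derive this form of the wETH from a simple spectral criterion, which we verify for the mixed-field Ising model with generic couplings and a prime number of sites.

\section{Preliminaries}

\subsection{Setup}

We consider $L$ spins of fixed finite dimension on a periodic lattice $\Lambda=\ZZ^d/\Gamma$. The limit $L\to\infty$ is taken along any sequence of sublattices $\Gamma$ whose shortest non-zero vector diverges. This includes rings, ordinary tori, and helical boundary conditions. Distances are measured in the maximum norm, and $B_r$ is the cube of radius $r$ around the origin. A \emph{local} operator is an $L$-independent operator on such a cube. The translate of an operator $A$ is $A_j:=\mathcal T_jA\mathcal T_j^\dagger$, and the Hamiltonian is
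\begin{equation}
H=\sum_{j\in\Lambda}h_j
\end{equation}
with a local Hermitian $h$. Its eigenvectors and eigenvalues are $\ket n$ and $E_n$. We write $\omega_{mn}:=E_m-E_n$, $X_{mn}:=\bra mX\ket n$, and $X(t):=e^{iHt}Xe^{-iHt}$. The Gibbs state is
\begin{equation}
\rth:=Z^{-1}e^{-\beta H}=\sum_np_n\ket n\bra n,\qquad 0<\beta<\infty .
\end{equation}
Furthermore, $\av X:=\tr\{\rth X\}$ and $X':=X-\av X$. The operator and trace norms are $\norm{\cdot}$ and $\norm\cdot_1$. Constants $C$ never depend on $L$, and arrows refer to $L\to\infty$.

Time averages are defined by
\begin{equation}
\overline{f}:=\int_0^\infty\frac{dt}{T}\,e^{-t/T}f(t),
\label{avg}
\end{equation}
where $T\in(0,\infty]$ may depend on $L$ in any way. The case $T=\infty$ means the limit $T\to\infty$ at fixed $L$, which is the usual long-time average. For $f\ge0$, the plain average over $[0,T]$ is at most $e\overline f$. We abbreviate $\overline{X(t)}$ by $\bar X$.

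\subsection{Perturbed states, clustering, and weak ETH}
\label{sec:defs}

We call an initial state $\rho$ \emph{locally perturbed} if it has one of the forms
\begin{equation}
\rho=Z_0^{-1}e^{-\beta(H-V)}\qquad\text{or}\qquad
\rho=\mathcal N^{-1}\sum_aM_a\rth M_a^\dagger .
\label{init}
\end{equation}
The first describes a local quench, with a local Hermitian $V$ of any strength. The second describes a local operation, such as a spin flip or a measurement. It involves finitely many local $M_a$ and a normalization $\mathcal N$ that stays away from zero. We write $\av O_t:=\tr\{\rho\,O(t)\}$ and denote the time-averaged state by $\bar\rho$.

The only decay of correlations needed for our qualitative results is
\begin{equation}
\lim_{R\to\infty}\limsup_{L\to\infty}c_R(A)=0,\qquad
c_R(A):=\frac1{|B_R|^2}\sum_{j,l\in B_R}\big|\av{A_j'^\dagger A_l'}\big| ,
\label{clust}
\end{equation}
for every local $A$. This \emph{clustering} condition allows arbitrarily slow decay. It holds whenever the infinite system has a unique equilibrium (KMS) state at the given $\beta$, because the Gibbs states then converge locally to a factor state \cite{bra}. In particular, it holds for all $\beta$ if $d=1$, and for small $\beta$ in any dimension.

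For an operator $A$, we define its weight near the frequency $\nu$ by
\begin{equation}
W_A(\nu):=\sum_{m,n}\frac{p_n\,|A'_{mn}|^2}{1+T^2(\omega_{mn}-\nu)^2},\qquad
W_A:=\sup_\nu W_A(\nu),\qquad \Delta_A^2:=W_A(0).
\label{W}
\end{equation}
For $T=\infty$ only the terms with $\omega_{mn}=\nu$ remain. Both $\Delta_A$ and $W_A^{1/2}$ are seminorms in $A$. By the \emph{wETH} we mean that
\begin{equation}
\Delta_A\to0\quad\text{for every local }A .
\label{weth}
\end{equation}
Take $T=\infty$ and a Hermitian $A$. Then $\Delta_A^2=\sum_np_n(A_{nn}-\av A)^2$ in the eigenbasis that diagonalizes $A$ within each level. This is the basis prescribed in Ref.~\cite{dab22}, and (\ref{weth}) is the basis-independent canonical wETH of Ref.~\cite{dab26}. For finite $T$, levels closer than about $1/T$ count as degenerate, as in the energy-band thermalization of Ref.~\cite{vik25}.

The operators on a fixed cube form a finite-dimensional space. Hence $\Delta_A\to0$, or $W_A\to0$, extends from local operators to $L$-dependent operators of bounded norm on a fixed cube. We use this without further comment.

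\section{Thermalization of arbitrary observables}
\label{sec:main}

\subsection{Result}

Our first main result holds for any $d$, any $\beta$, and any choice of $T$. The following three statements are equivalent:
\begin{itemize}
\item[(a)] The wETH (\ref{weth}) holds.
\item[(b)] After every local quench, $\overline{\av O_t}-\av O\to0$ for every local $O$.
\item[(c)] For every locally perturbed state, $\norm{\bar\rho-\rth}_1\to0$.
\end{itemize}
If the clustering condition (\ref{clust}) holds, they are also equivalent to the following:
\begin{itemize}
\item[(d)] For every locally perturbed state,
\begin{equation}
\sup_{\norm O\le1}\ \overline{\big|\av O_t-\av O\big|^2}\to0 .
\label{main}
\end{equation}
\end{itemize}

The supremum in (\ref{main}) runs over all operators on the whole lattice. By Markov's inequality, any given bounded observable is therefore close to its thermal value at all but a vanishing fraction of the times up to $T$. This includes string operators, correlations at any distance, and projectors onto arbitrary sets of energy levels. The supremum cannot be moved inside the time average, since $\norm{\rho(t)-\rth}_1$ does not depend on $t$. Nothing is assumed about the gaps, and thermalization occurs on the same time scale $T$ on which the wETH holds.

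The equivalence of (a), (b), and (c) uses neither clustering nor translational invariance, but only uniformly bounded interactions of finite range. It thus applies at phase coexistence too. In that generality, (d) for $T=\infty$ follows from (a) under a conventional non-resonance condition, namely $D_G\max_np_n\to0$. Here $D_G$ is the largest number of pairs $(m,n)$ that share a non-zero gap.

\subsection{Example}

The classical Ising ring $H=\sum_j(J\sigma^z_j\sigma^z_{j+1}+g_z\sigma^z_j)$ shows how thermalization can fail. The spin $\sigma^z_0$ is conserved, so $\Delta^2_{\sigma^z_0}=1-\av{\sigma^z_0}^2$ stays positive. In addition, $\sigma^x_0$ oscillates forever with at most six frequencies. Our result says that the second kind of failure never occurs without the first.

For a case in which the gaps are highly degenerate and thermalization nevertheless occurs, consider the XXZ ring
\begin{equation}
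H=\sum_j\big[J(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)+J_z\sigma^z_j\sigma^z_{j+1}+g_z\sigma^z_j\big]
\label{xxz}
\end{equation}
with odd $L$. Flipping all spins maps each eigenstate with $\sum_j\sigma_j^z=1$ to an eigenstate whose energy is lower by $2g_z$. Thus $D_G\ge\binom{L}{(L-1)/2}$, and the non-resonance conditions of Refs.~\cite{dab22,far17} are violated. Yet (d) holds for generic couplings and prime $L$, see Sec.~\ref{sec:mom}.

As for earlier work, Ref.~\cite{dab22} passes from the wETH to the thermalization of local observables for $d=1$, given non-resonance. The restriction on $d$ comes from an imaginary-time locality bound, which we avoid here. Reference~\cite{far17} treats small subsystems in any dimension. It assumes exponential clustering, a translationally invariant $\bar\rho$, and few degenerate gaps, but it admits somewhat larger quenches than we do. The necessity of the wETH is the subject of Refs.~\cite{rei18,dab26,rei26}, and we include a proof of (b)$\Rightarrow$(a) only for completeness. Finite-time criteria in terms of autocorrelation functions are given in Refs.~\cite{vik25,cwi26}. For an \emph{infinite} system in a KMS state, it is known that ergodicity excludes persistent oscillations \cite{jad69}. That theorem does not apply here, since $T$ may be infinite at finite $L$. To our knowledge, the implications from (a) to (c) and (d) are new.

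\subsection{Derivation}
\label{sec:der1}

We start from a locality property that holds in any dimension and at any temperature. Let $Y$ be a locally perturbed state, or let $Y=A\rth B$ with local $A$ and $B$. Then for each $\epsilon>0$ there are operators $\Phi$, supported on a fixed cube and bounded in norm uniformly in $L$, such that
\begin{equation}
\norm{Y-\Phi\rth}_1\le\epsilon
\label{approx}
\end{equation}
for all large $L$. The proof is given in Appendix~\ref{app:loc}.

Next we bound, for arbitrary operators $O$ and $\Phi$, the function
\begin{equation}
f(t):=\tr\{\Phi\rth O(t)\}-\av\Phi\av O=\sum_{m,n}p_nO'_{nm}\Phi'_{mn}\,e^{-i\omega_{mn}t}.
\label{f}
\end{equation}
Label the pairs $(m,n)$ by $a$, and put $u_a:=p_n^{1/2}|O'_{nm}|$ and $v_a:=p_n^{1/2}|\Phi'_{mn}|$. Then $\sum_au_a^2\le\norm O^2$ and $\sum_av_a^2\le\av{\Phi^\dagger\Phi}$. The time average of $e^{-i\omega t}$ is $1/(1+iT\omega)$, so the Cauchy--Schwarz inequality gives
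\begin{equation}
|\overline f|\le\norm O\,\Delta_\Phi,\qquad\text{and for }T=\infty\text{ also}\quad|\overline f|\le\Delta_{O^\dagger}\Delta_\Phi .
\label{mean}
\end{equation}
To bound $\overline{|f|^2}$, we extend the integral in (\ref{avg}) to negative times with the weight $e^{-|t|/T}/T$. Using $2u_av_au_bv_b\le u_a^2v_b^2+u_b^2v_a^2$, we find
\begin{equation}
\overline{|f|^2}\le2\sum_{a,b}\frac{u_a^2\,v_b^2}{1+T^2(\omega_a-\omega_b)^2}
\le2\min\big\{\norm O^2\,W_\Phi,\ \av{\Phi^\dagger\Phi}\,W_{O^\dagger}\big\}.
\label{wiener}
\end{equation}

\emph{From (a) to (c).} Define
\begin{equation}
\delta(Y):=\sup_{\norm O\le1}\big|\tr\{Y\bar O\}-\tr\{Y\}\av O\big| .
\end{equation}
Equations (\ref{approx}) and (\ref{mean}) give $\delta(Y)\le2\epsilon+\Delta_\Phi$. As $\epsilon$ is arbitrary, (a) implies
\begin{equation}
\delta(Y)\to0
\label{delta}
\end{equation}
for every $Y$ admitted in (\ref{approx}), and for bounded linear combinations of finitely many of them. Since $\delta(\rho)=\norm{\bar\rho-\rth}_1$, this proves (c). Clearly (d) implies (c), and (c) implies (b).

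\emph{From (a) to (d).} The key step is to show that (a) and (\ref{clust}) imply
\begin{equation}
W_A\to0\quad\text{for every local }A .
\label{noosc}
\end{equation}
The idea is that an oscillating part of $A$ has copies at all sites, all with the same frequency. The product of one copy with the adjoint of another is conserved, so the wETH constrains it.

Replace $A$ by $A'$, so that $\av A=0$. For any $\nu$, put
\begin{equation}
U:=\overline{e^{-i\nu t}A(t)},\qquad U_{mn}=\frac{A_{mn}}{1-iT(\omega_{mn}-\nu)} .
\label{U}
\end{equation}
Then $\norm U\le\norm A$ and $\mathrm{Re}\av{U^\dagger A}=W_A(\nu)$. By translational invariance, the operator $G:=|B_R|^{-1}\sum_{l\in B_R}U_l^\dagger A_l$ also satisfies $\mathrm{Re}\av G=W_A(\nu)$. Therefore
\begin{equation}
W_A(\nu)^2\le\av{G^\dagger G}=\frac1{|B_R|^2}\sum_{j,l\in B_R}\tr\big\{A_l\rth A_j^\dagger\;U_jU_l^\dagger\big\}.
\label{pos}
\end{equation}

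We claim that $U_jU_l^\dagger$ is the time average of a bounded operator:
\begin{equation}
U_jU_l^\dagger=\bar O,\qquad O:=A_jU_l^\dagger+U_jA_l^\dagger-U_jU_l^\dagger .
\label{cons}
\end{equation}
Indeed, for finite $T$, Eq.~(\ref{U}) says that $iT[H,U]=U-A+iT\nu U$. The terms with $\nu$ cancel in the commutator of $H$ with $X:=U_jU_l^\dagger$, which leaves $X-iT[H,X]=O$. In matrix elements this reads $X_{mn}=O_{mn}/(1-iT\omega_{mn})$, that is, $X=\bar O$. The case $T=\infty$ follows by taking the limit.

Note that $\norm O\le3\norm A^2$ and $|\av O|=|\av{U_jU_l^\dagger}|\le\norm A^2$. Inserting (\ref{cons}) into (\ref{pos}) thus yields
\begin{equation}
W_A(\nu)^2\le\norm A^2\Big[c_R(A)+3\max_{j,l\in B_R}\delta\big(A_l\rth A_j^\dagger\big)\Big].
\label{key}
\end{equation}
The right-hand side does not depend on $\nu$. At fixed $R$, its last term tends to zero by (\ref{delta}). Letting $R\to\infty$ afterwards proves (\ref{noosc}).

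By (\ref{approx}) and (\ref{wiener}), the square root of the left-hand side of (\ref{main}) is at most $2\epsilon+(2W_\Phi)^{1/2}$. Hence (\ref{noosc}) implies (d). Under the conventional non-resonance condition, (\ref{noosc}) follows from (a) directly, because $W_A(\nu)\le D_G\norm A^2\max_np_n$ for $T=\infty$ and $\nu\ne0$.

\emph{From (b) to (a).} It suffices to consider a Hermitian $A$. Perform the quench with $V=\lambda A$, and set $F(\lambda):=\overline{\av A_t}-\av A$. By H\"older's inequality, the term of order $s$ in the Dyson series of $Z^{-1}e^{-\beta(H-\lambda A')}$ has trace norm at most $(\beta|\lambda|\norm{A'})^s/s!$. The first-order term is traceless, and its matrix elements are $\frac12\lambda\beta(p_m+p_n)\chi(\omega_{mn})A'_{mn}$, where
\begin{equation}
\chi(\omega):=\frac{\tanh(\beta\omega/2)}{\beta\omega/2}.
\label{chi}
\end{equation}
For small $\lambda$, uniformly in $L$ and $T$, we conclude that
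\begin{equation}
|F(\lambda)-\lambda\beta\,\Xi|\le C\lambda^2,\qquad
\Xi:=\sum_{m,n}\frac{p_n\,\chi(\omega_{mn})\,|A'_{mn}|^2}{1+T^2\omega_{mn}^2}.
\end{equation}
Statement (b) says that $F(\lambda)\to0$ for every fixed $\lambda$, so $\Xi\to0$. Splitting the sum for $\Delta_A^2$ at $|\omega_{mn}|=\Omega$ gives
\begin{equation}
\Delta_A^2\le\frac{\Xi}{\chi(\Omega)}+\frac{\norm{[H,A]}^2}{\Omega^2}.
\end{equation}
The commutator is bounded independently of $L$, and $\Omega$ is arbitrary. This proves (a).

\section{Weak ETH and thermalization from the momentum content of the levels}
\label{sec:mom}

\subsection{Result}

From now on $T=\infty$. We choose the $\ket n$ as joint eigenvectors of $H$ and the translations, $\mathcal T_j\ket n=k_n(j)\ket n$, and call the character $k_n$ the momentum of $\ket n$. Let $K$ be the largest number of \emph{different} momenta in any one energy level. Always $K\le L$. The degeneracy itself is not restricted, and internal symmetries that commute with the translations add no momenta.

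Our second main result is as follows: \emph{If $K$ is bounded and the clustering condition (\ref{clust}) holds, then $W_A\to0$ for every local $A$, and all of (a)--(d) are true.}

Finite-size bounds require two quantitative locality properties:
\begin{itemize}
\item[(E)] Let $X$ be supported on a translate of $B_r$ with $r\ge1$, and $Y$ on $s$ sites at distance at least $\ell$ from that cube. Then $|\av{X'Y'}|\le Cr^ds\norm X\norm Ye^{-\sqrt{\ell/\xi}}$ with a constant $\xi$.
\item[(I)] For every local $A$, the operator $e^{-\lambda H}Ae^{\lambda H}$ is bounded and lies within $Ce^{-\mu r}$ of an operator supported on $B_r$. The constants $C$ and $\mu>0$ are uniform in $L$, $r$, and $\lambda\in[0,\beta]$.
\end{itemize}
Both hold at high temperature in any dimension \cite{kli14,bra}, and at all temperatures if $d=1$. For (I) on chains, see Refs.~\cite{ara69,bou15}. For (E), fold the ring into an open chain with $X$ at one end and apply Theorem~1 of Ref.~\cite{kim24}.

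Under (E), $W_A\le C(K/L)^{1-\epsilon}$ for every local $A$ and every $\epsilon>0$, so even $K=o(L)$ suffices for (a)--(d). If (I) holds too, every locally perturbed state obeys
\begin{align}
\sup_{\norm O\le1}\ \overline{\big|\av O_t-\av O\big|^2}&\le C\,(K/L)^{1-\epsilon},
\label{rate1}\\
\max_j\big|\overline{\av{A_j}_t}-\av A\big|&\le C\,(K/L)^{1-\epsilon}\quad\text{for local }A .
\label{rate2}
\end{align}
For bounded $K$, arbitrary observables thus have the accuracy $L^{-1/2}$ that Ref.~\cite{dab22} predicts for local ones, up to $\epsilon$ in the exponent. The time averages of local observables are better by another factor $L^{-1/2}$, and reach the order $1/L$ expected from the full ETH \cite{hua24}. The exponent $1$ cannot be increased in (\ref{rate1}) or (\ref{rate2}) whenever the deposited energy $w:=\tr\{\rho H\}-\av H$ stays away from zero.

The criterion also covers the typical pure states of Ref.~\cite{dab22}, again without a condition on the gaps. Let $P$ project onto an energy shell of dimension $D\to\infty$, and suppose that $\rmc:=P/D$ satisfies (\ref{clust}). This is so whenever $\rmc$ is locally equivalent to a clustering Gibbs state \cite{ens}. Let $\ket\psi\propto Q\ket\phi$, where $\ket\phi$ is a standard complex Gaussian vector and $Q:=P+yPAP$ \cite{bar09}. Here $y$ is a fixed real number, and $A$ is a local observable, shifted so that $\tr\{\rmc A\}=0$. If $K$ is bounded, then for every local $O$
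\begin{equation}
\mathbb E_\phi\,\overline{\big|\bra\psi O(t)\ket\psi-\tr\{\rmc O\}\big|^2}\to0 .
\label{pure}
\end{equation}

\subsection{Example}
\label{sec:mfi}

Consider the mixed-field Ising model
\begin{equation}
H=\sum_{j\in\Lambda}\Big(\sum_{\mu=1}^dJ_\mu\,\sigma^z_j\sigma^z_{j+e_\mu}+g_x\sigma^x_j+g_z\sigma^z_j\Big),\qquad J_1=1 .
\label{mfi}
\end{equation}
For $d=1$ and $g_xg_z\ne0$ it has no non-trivial local conserved quantity besides the energy \cite{chi24}, and it is a standard testing ground for the ETH. Let $L$ run through the odd primes. For $d\ge2$ this can be arranged by helical boundary conditions. Take for $\Gamma$ the kernel of $j\mapsto\sum_\mu j_\mu b^{\mu-1}\bmod L$ with $b=\lfloor L^{1/d}\rfloor$, whose non-zero vectors have length at least $b$.

We prove below that
\begin{equation}
K\le2\quad\text{if }g_x,\,g_z,\,J_2,\dots,J_d\text{ are algebraically independent over }\mathbb Q .
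\label{K2}
\end{equation}
This covers Lebesgue-almost all couplings, and it needs no tuning with $L$. By the Lindemann--Weierstrass theorem, an explicit choice for $d=1$ is $g_x=e/3$ and $g_z=e^{\sqrt2}/5$. The bound $K\le2$ also holds for almost all couplings of the XXZ ring (\ref{xxz}). It persists if finitely many further translationally invariant local terms are added to either model, for almost all values of the couplings.

Consequently, \emph{the generic mixed-field Ising ring of prime length satisfies (a)--(d), (\ref{rate1}), and (\ref{rate2}) at every temperature, with no further hypothesis.} For $d\ge2$ the same is true at high temperature, and (a)--(d) hold at every temperature with a unique equilibrium state.

Regarding related work, Ref.~\cite{dab26} notes that no proof of the basis-independent wETH for general classes of systems was available. Prime lengths were used to exclude degeneracies of free fermions by Keating, Linden, and Wells \cite{kea15} and by Shiraishi and Tasaki \cite{shi24}, and we borrow this device. Reference~\cite{kea15} deduces that a generic nearest-neighbor qubit ring of prime length has non-degenerate levels. That says nothing about gaps, nor about the reflection-symmetric models, which form a null set. Thermalization without hypotheses is known for XX chains \cite{rei25,shi24} and for an XX chain with an extremely small $L$-dependent perturbation \cite{shi26}. References~\cite{shi24,shi26} allow initial states much farther from equilibrium than ours, but they rely on being at or very near a free model. In (\ref{mfi}), the couplings are fixed and of any size.

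\subsection{Derivation}
\label{sec:der2}

\emph{The criterion.} Let $A$ be local, shifted so that $\av A=0$. Denote by $\Pi_E$ the projector onto energy $E$ and by $P_k$ the projector onto momentum $k$. Then
\begin{equation}
W_A(\nu)=\sum_np_n\norm{\Pi_{E_n+\nu}A\ket n}^2\le\sum_np_n\sum_{k\in\mathcal K(E_n+\nu)}\norm{P_kA\ket n}^2,
\label{count}
\end{equation}
where $\mathcal K(E)$ is the set of at most $K$ momenta in the level $E$. With the momentum transfer $q:=kk_n^*$, we have $P_kA_j\ket n=q(j)P_kA\ket n$. For any set of sites $B$, it follows that
\begin{equation}
\norm{P_kA\ket n}\le\Big\|\frac1{|B|}\sum_{j\in B}q(j)^*A_j\ket n\Big\| .
\label{vdc}
\end{equation}
Choosing $B=B_R$, squaring, and bounding the phases by one, we obtain
\begin{equation}
W_A\le\frac{K}{|B_R|^2}\sum_{j,l\in B_R}\ \sum_np_n\,\big|\bra nA_j^\dagger A_l\ket n\big| .
\label{crit}
\end{equation}

Now we use the known argument for the wETH in the momentum basis \cite{weth}. For a local $X$, the element $X'_{nn}$ does not change when $X'$ is averaged over the translations in a cube $B_{R'}$. Hence $\sum_np_n|X'_{nn}|^2\le c_{R'}(X)$ for every $R'$, and this sum tends to zero by (\ref{clust}). Taking $X=A_j^\dagger A_l$ in (\ref{crit}) gives $W_A\le K[c_R(A)+o(1)]$ at fixed $R$. Letting $R\to\infty$ proves $W_A\to0$, and Sec.~\ref{sec:der1} yields (a)--(d). The finite-size bounds are derived in Appendix~\ref{app:rates}.

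\emph{Pure states.} The last argument and the bound (\ref{wiener}) hold with any ensemble that is a function of $H$ in place of $\rth$. We use them for $\rmc$. Put $\rho:=Q^2/\tr\{Q^2\}$, so that $\rho=\Phi\rmc$ with $\Phi=D\rho$. Since $\tr\{Q^2\}\ge D$, we have
\begin{equation}
\tr\{\rmc\Phi^\dagger\Phi\}=D\,\tr\{\rho^2\}\le\kappa:=(1+|y|\norm A)^2 .
\end{equation}
By (\ref{wiener}), $\overline{|\av O_t-\tr\{\rmc O\}|^2}\le2\kappa W_{O^\dagger}\to0$.

The rest is dynamical typicality \cite{bar09}. Let $\ket\varphi:=Q\ket\phi/\tr\{Q^2\}^{1/2}$. For any $X$, the variable $\bra\varphi X\ket\varphi$ has mean $\tr\{\rho X\}$ and variance at most $\norm X^2\tr\{\rho^2\}$. It differs from $\bra\psi X\ket\psi$ by at most $\norm X\,|\langle\varphi|\varphi\rangle-1|$. Thus $\mathbb E_\phi|\bra\psi O(t)\ket\psi-\av O_t|^2\le4\kappa\norm O^2/D$ for every $t$, and (\ref{pure}) follows.

\emph{The mixed-field Ising model.} Fix an odd prime $L$. The translation by $e_1$ generates all translations, so a momentum is specified by its eigenvalue $\zeta^k$, where $\zeta:=e^{2\pi i/L}$ and $k\in\ZZ_L$. To prove (\ref{K2}), we show that sectors $k$ and $k'\ne\pm k$ have no eigenvalue in common.

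A common eigenvalue exists precisely if the resultant of the two characteristic polynomials vanishes. This resultant is a polynomial in the couplings with algebraic coefficients. It therefore suffices to find \emph{one} set of couplings, which may depend on $L$, at which the two spectra are disjoint. The polynomial is then non-zero, and it cannot vanish at an algebraically independent point. With further terms in $H$, it is still a non-zero polynomial, whose zeros form a null set.

We take $J_2=\dots=J_d=0$, which leaves a single ring, and we put $g_x=g\sin\theta$ and $g_z=g\cos\theta$. A uniform spin rotation turns $H$ into
\begin{equation}
g\sum_j\sigma^z_j+\sum_j(\cos\theta\,\sigma^z_j-\sin\theta\,\sigma^x_j)(\cos\theta\,\sigma^z_{j+1}-\sin\theta\,\sigma^x_{j+1}).
\end{equation}
For large $g$, the spectrum splits into bands labeled by the number $M$ of up spins. Within a band and a momentum sector, the eigenvalues are $g(2M-L)+\lambda\sin^2\theta+O(1/g)$. Here $\lambda$ runs through the eigenvalues, in that sector, of
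\begin{equation}
H_\gamma:=\sum_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\gamma\,\sigma_j^z\sigma_{j+1}^z),\qquad\gamma:=\cot^2\theta .
\end{equation}
It remains to show that, for each $M$ and small $\gamma>0$, the spectra of $H_\gamma$ in the sectors $k$ and $k'$ are disjoint. This also settles the model (\ref{xxz}), by taking $g_z$ large.

At $\gamma=0$ we have $M$ free fermions \cite{lie61}. Their plane waves $z^j$ obey $z^L=\varsigma:=(-1)^{M-1}$, so $z=\varsigma\zeta^a$ with $a\in\ZZ_L$. The eigenstates are labeled by subsets $S\subset\ZZ_L$ of size $M$. With $F_S:=\sum_{a\in S}\zeta^a$, their energy is $2\varsigma\,\mathrm{Re}F_S$. Their momentum is $\sum_{a\in S}a$, up to an overall sign convention, because $\varsigma^M=1$. The minimal polynomial of $\zeta$ is $1+z+\dots+z^{L-1}$. Hence
\begin{equation}
\sum_ac_a\zeta^a=0,\quad\sum_ac_a=0,\quad c_a\in\ZZ\qquad\Longrightarrow\qquad c_a=0\ \text{ for all }a .
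\label{cyc}
\end{equation}

The interaction is $\sum_j\sigma^z_j\sigma^z_{j+1}=L-4M+4\sum_jn_jn_{j+1}$, with the occupation numbers $n_j$. We claim that it has no matrix elements between different states of equal energy and momentum. It changes at most two occupied modes, and changing one would change the momentum. Suppose that it replaces $\{a,b\}$ by a disjoint pair $\{c,c'\}$ with $a+b=c+c'$. Equality of the energies and (\ref{cyc}) imply that the multisets $\{\pm a,\pm b\}$ and $\{\pm c,\pm c'\}$ agree. By disjointness, $\{c,c'\}=\{-a,-b\}$. Then $2(a+b)=0$, so $b=-a$ and $\{c,c'\}=\{a,b\}$, a contradiction.

First-order degenerate perturbation theory is thus diagonal in $S$. By Wick's theorem, the eigenvalues of $H_\gamma$ are
\begin{equation}
\lambda_S=2\varsigma\,\mathrm{Re}F_S+\gamma\Big[L-4M+\frac4L\big(M^2-|F_S|^2\big)\Big]+O(\gamma^2).
\end{equation}
If $\lambda_S$ and $\lambda_{\tilde S}$ agree in both displayed orders, then $F_S$ and $F_{\tilde S}$ have the same real part and the same modulus. Thus $F_{\tilde S}$ equals $F_S$ or $F_S^*=F_{-S}$, and (\ref{cyc}) gives $\tilde S=\pm S$. The two momenta are then equal or opposite. All other pairs of eigenvalues differ for sufficiently small $\gamma>0$, which completes the proof of (\ref{K2}).

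\section{Discussion and conclusions}

We have shown that thermalization after local perturbations is governed by a single condition. In a translationally invariant system with decaying correlations, the basis-independent wETH is necessary and sufficient. It brings the time-averaged state close to the Gibbs state on the entire lattice, and it suppresses the temporal fluctuations of every bounded observable. Non-resonance is not an additional requirement, because a persistent local oscillation would produce conserved quantities that violate the wETH.

This turns the problem into one about levels rather than gaps. It is enough that no level contains many momenta, a property that can be checked at one convenient point of a family of Hamiltonians and then holds at almost every point. In this way we obtained an unconditional result for the mixed-field Ising model.

Several questions remain open. Our verification of $K\le2$ needs a prime number of sites and generic couplings, whereas the general results have neither restriction. For composite $L$ it would suffice to show $K=o(L)$. The criterion refers to $T=\infty$, so it gives no relaxation time for the Ising model. At phase coexistence, we control temporal fluctuations only under a condition on the gaps. Finally, global quenches are not covered, and they cannot be covered by the wETH alone, which also holds in integrable models.

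\appendix

\section{Locality of the initial state}
\label{app:loc}

Here we prove (\ref{approx}). Call an $L$-dependent operator \emph{quasi-local} if its norm is bounded and it can be approximated to any accuracy, for all large $L$, by operators on a fixed cube. Sums, products, and adjoints preserve this property. By the Lieb--Robinson bound \cite{lie72,bra}, for a local $A$ the operator $A(t)$ lies within $Ce^{v|t|-\mu r}$ of an operator supported on $B_r$. Hence $\int dt\,g(t)A(t)$ is quasi-local for every integrable $g$. The same holds for the evolution with $H_s:=H-sV$, uniformly in $s\in[0,1]$.

First let $Y=A\rth B$ with quasi-local $A$ and $B$. At the cost of an arbitrarily small error in trace norm, we may assume that $B$ is supported on a fixed cube. Let $g_\tau$ be the normalized Gaussian of width $\tau$, and put $B_\tau:=\int dt\,g_\tau(t)B(t)$. Then $\norm{B_\tau-B}\le\tau\norm{[H,B]}$, which is small uniformly in $L$ if $\tau$ is small. Shifting the contour gives
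\begin{equation}
\rth B_\tau=\tilde B\rth,\qquad\tilde B:=\int dt\,g_\tau(t-i\beta)\,B(t).
\end{equation}
The kernel is integrable, with $\int dt\,|g_\tau(t-i\beta)|=e^{\beta^2/2\tau^2}$. So $A\tilde B$ is quasi-local, and truncating it to a large cube yields $\Phi$. This also covers the local operations in (\ref{init}).

For a quench we use Hastings' quantum belief propagation \cite{has07}. The expansion $\tanh(u)/u=\sum_{l\ge0}2/[u^2+\pi^2(l+\frac12)^2]$ shows that $\chi$ from (\ref{chi}) is the Fourier transform of a probability density $g_\beta$. In the eigenbasis of $H_s$, Duhamel's formula reads
\begin{equation}
\partial_se^{-\beta H_s}=\frac\beta2\big(\tilde V_se^{-\beta H_s}+e^{-\beta H_s}\tilde V_s\big),\qquad
\tilde V_s:=\int dt\,g_\beta(t)\,e^{iH_st}Ve^{-iH_st}.
\end{equation}
Therefore $e^{-\beta H_s}=\eta_se^{-\beta H}\eta_s^\dagger$, where $\partial_s\eta_s=\frac\beta2\tilde V_s\eta_s$ and $\eta_0=1$. The $\tilde V_s$ are quasi-local uniformly in $s$, with $\norm{\tilde V_s}\le\norm V$, so the Dyson series shows that $\eta_1$ is quasi-local. Finally, $\rho=(Z/Z_0)\,\eta_1\rth\eta_1^\dagger$ with $Z/Z_0\le e^{\beta\norm V}$, and the previous paragraph applies.

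\section{Finite-size bounds}
\label{app:rates}

\subsection{Local operators}

Assume (E). Let $A$ be supported on $B_r$, with $r\ge1$, $\av A=0$, and $\norm A\le1$. Put $\hat A_q:=L^{-1}\sum_{j\in\Lambda}q(j)^*A_j$. We claim that for every integer $\alpha\ge1$
\begin{equation}
\big\langle(\hat A_q^\dagger\hat A_q)^\alpha\big\rangle\le C_\alpha\,r^{3d\alpha}L^{-\alpha}.
\label{mom}
\end{equation}

Expand the left-hand side into $L^{-2\alpha}$ times a sum over tuples $(j_1,\dots,j_{2\alpha})$. Each term has modulus at most one. Let $\ell$ be the largest distance from a point of the tuple to the nearest other point. If $\ell>2r$, the isolated factor commutes with the others and has mean zero. By (E), the term is then at most $C_\alpha r^{2d}e^{-\sqrt{(\ell-2r)/\xi}}$.

To count the tuples with a given $\ell$, join points at distance at most $\ell$. The resulting graph has no isolated vertex and hence at most $\alpha$ components. A cube of radius $\ell$ contains at most $\min\{L,(2\ell+1)^d\}$ sites. Counting along a spanning forest thus gives at most $C_\alpha L^\alpha(2\ell+1)^{d\alpha}$ tuples. Summation over $\ell$ yields (\ref{mom}).

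Now combine (\ref{count}) with (\ref{vdc}) for $B=\Lambda$. For each $n$, at most $K$ values of $q$ occur. H\"older's inequality and $\norm{\hat A_q\ket n}^{2\alpha}\le\bra n(\hat A_q^\dagger\hat A_q)^\alpha\ket n$ give
\begin{equation}
W_A\le K^{1-1/\alpha}\Big(\sum_q\big\langle(\hat A_q^\dagger\hat A_q)^\alpha\big\rangle\Big)^{1/\alpha}\le C_\alpha\,r^{3d}\,(K/L)^{1-1/\alpha}.
\label{Wrate}
\end{equation}

\subsection{Perturbed states}

Assume (I) as well, and put $\Phi:=\rho\rth^{-1}$. Consider the norm $\norm X+\sup_re^{\mu r}\inf_{X_r}\norm{X-X_r}$, where $X_r$ is supported on $B_r$. It is submultiplicative up to a factor of two, and we claim that $\Phi$ is bounded in it uniformly in $L$.

For a local operation, $\Phi=\mathcal N^{-1}\sum_aM_ae^{-\beta H}M_a^\dagger e^{\beta H}$, and the claim is immediate from (I). For a quench, $\Phi=(Z/Z_0)\,\Psi(\beta)$ with $\Psi(\lambda):=e^{-\lambda(H-V)}e^{\lambda H}$. Since $\partial_\lambda\Psi=\Psi\,e^{-\lambda H}Ve^{\lambda H}$, the claim follows from the Dyson series.

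Consequently $\Phi=\sum_{r\ge1}\Phi_r$, where $\Phi_r$ is supported on $B_r$ and $\norm{\Phi_r}\le Ce^{-\mu r}$. As $W^{1/2}$ is a seminorm, (\ref{Wrate}) implies $W_\Phi\le C(K/L)^{1-1/\alpha}$. We choose $\alpha\ge1/\epsilon$. Then (\ref{rate1}) follows from (\ref{wiener}). Equation (\ref{rate2}) follows from the second bound in (\ref{mean}), because $\Delta_{A_j^\dagger}=\Delta_{A^\dagger}$.

\subsection{Optimality}

Energy conservation gives $\sum_j(\overline{\av{h_j}_t}-\av{h_j})=w$. For $A=h$, the left-hand side of (\ref{rate2}) is therefore at least $|w|/L$.

For (\ref{rate1}), let $a:=L^{1/2+\epsilon}$ and let $\Pi$ project onto $|H'|>a$. The observable $O:=H'(1-\Pi)/a$ is conserved and has norm at most one. It satisfies
\begin{equation}
w-a\big(\av O_t-\av O\big)=\av{H'\Pi\,(\Phi-1)} .
\end{equation}
Equation (\ref{mom}) with the trivial character gives $\av{H'^{2\alpha}}\le C_\alpha L^\alpha$. The right-hand side is thus bounded in modulus by
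\begin{equation}
\norm{\Phi-1}\,\av{H'^2\Pi}^{1/2}\le C_\alpha\,a^{1-\alpha}L^{\alpha/2}=C_\alpha L^{1/2-(\alpha-1)\epsilon},
\end{equation}
which tends to zero if $\alpha$ is large. If $w$ stays away from zero, then $|\av O_t-\av O|\ge\frac12|w|L^{-1/2-\epsilon}$ at all times for large $L$.

\end{document}
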